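\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ord}{ord}
\allowdisplaybreaks[2]

\title[Dziobek configurations of any number of bodies]{Finiteness of Dziobek central configurations for any number of bodies of comparable masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ and all positive masses whose ratios do not exceed $4/3$, we
prove that there are only finitely many Newtonian central configurations of
$n$ bodies with affine dimension $n-2$, up to similarity. For unrestricted
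positive masses, finiteness can fail only in codimension at least two. For
the logarithmic potential it never fails. The proofs combine a cancellation
identity on a compact complex curve with a Fourier inequality and total
positivity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge3$ bodies with masses $m_i>0$ occupy distinct points $x_i$ of a
Euclidean space. Put $r_{ij}=|x_i-x_j|$, let $m_0$ be the total mass, and let
$c$ be the center of mass. The bodies form a \emph{central configuration} if,
for some $\lambda>0$,
\begin{equation}\label{eq:cc}
 \sum_{j\ne i}m_j\frac{x_i-x_j}{r_{ij}^p}=\lambda(x_i-c),
 \qquad 1\le i\le n.
\end{equation}
The exponent is $p=3$ for the Newtonian potential and $p=2$ for the
logarithmic potential, which in the plane describes point vortices.
We count configurations up to similarity, keeping the labels fixed.

The question whether given positive masses have finitely many Newtonian
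central configurations goes back to Chazy and Wintner. In the plane it is
Smale's sixth problem \cite{Sma98}. Hampton and Moeckel answered it for four
bodies \cite{HM06}. Albouy and Kaloshin answered it for five bodies in the
plane, outside a set of masses of codimension two \cite{AK12}, and recent
preprints remove that exception \cite{CT26,LL26b,Tom26}. For arbitrary $n$,
two affine dimensions are classical. In dimension one there are $n!/2$
configurations \cite{Mou10}, and in dimension $n-1$ there is only the regular
simplex; see \cite{Moe15}.

The next case is affine dimension exactly $n-2$. These are the \emph{Dziobek
configurations} \cite{Dzi00}. Moeckel proved that they are finite in number
for masses outside an unspecified proper algebraic subset \cite{Moe01}, and
Dias treats other homogeneous potentials \cite{Dia26}. For $n=5$, Hampton and
Jensen made the exceptional conditions explicit \cite{HJ11}, and K.~Liu and
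Y.~Liu recently proved finiteness for all positive masses \cite{LL26a}.
For general $n$, finiteness at prescribed masses is known in the symmetric
class where $n-2$ equal masses form a regular simplex; see \cite{Lea03} for
$p=3$ and \cite{DT26} for $p=2$. A generic theorem does not decide any
particular mass vector. To our knowledge, finiteness for all $n$ has not been
established even for equal masses.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge3$, and let the positive masses satisfy
$\max_i m_i\le\frac43\min_i m_i$. Then there are only finitely many
similarity classes of Newtonian central configurations of affine dimension
$n-2$.
\end{theorem}

The constant does not depend on $n$, and no genericity, symmetry or
nondegeneracy is assumed. Degenerate configurations do occur in this range.
An example is the equilateral triangle of unit masses with the mass
$(81+64\sqrt3)/249>3/4$ at its center \cite{MS88}.

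The same method gives results for unrestricted masses. For a set $A$ of
labels, write $M_A=\sum_{i\in A}m_i$. A configuration is \emph{cospherical}
if its bodies lie on one sphere. This never happens when one body lies in the
convex hull of the others.

\begin{theorem}[Arbitrary positive masses]\label{thm:general}
Consider Newtonian Dziobek central configurations of $n\ge3$ positive masses,
up to similarity.
\begin{enumerate}
\item[(a)] They are finite in number for all masses outside a real algebraic
subset of $\R^n$ of codimension at least two.
\item[(b)] Those that are not cospherical are finite in number unless
\begin{equation}\label{eq:relation}
 M_{C_+}-M_{C_-}+2\sum_{k}\pm\sqrt{M_{A_k}M_{B_k}}=0
\end{equation}
for some choice of signs and some partition of $\{1,\dots,n\}$ into possibly
empty sets $C_+,C_-$ and nonempty sets $A_1,B_1,A_2,B_2,\dots$.
\item[(c)] For every $R\ge1$ there is $n_0(R)$ such that those that are not
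cospherical are finite in number whenever $n\ge n_0(R)$ and
$\max_i m_i\le R\min_i m_i$.
\end{enumerate}
\end{theorem}

Part (a) improves the codimension in Moeckel's theorem from one to two, for
every $n$. For the logarithmic potential we obtain a complete answer. The
case $n=4$ belongs to the four-vortex problem studied in \cite{HM09}.

\begin{theorem}[The logarithmic potential]\label{thm:log}
For $p=2$, every $n\ge3$ and all positive masses, there are only finitely many
similarity classes of central configurations of affine dimension $n-2$.
\end{theorem}

We do not prove the Newtonian statement for all $n$ and all positive masses.
The bound $4/3$ enters through Lemmas~\ref{lem:comparable}
and~\ref{lem:amplitude}, and we have no reason to think that finiteness fails
beyond it.

Our starting point is the framework of \cite{LL26a}. A Dziobek central
configuration is encoded by normalized Gale coordinates $\delta_i$ with
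$r_{ij}^{-p}=1-\delta_i\delta_j$. They solve a constrained critical point
problem with a Lagrange multiplier $\mu$. Infinitely many solutions would give
a compact Riemann surface on which the potential is a constant
$U_0>\sum_{i<j}m_im_j$. This construction and this inequality are taken from
\cite{LL26a}, as is the plan of studying the zeros and poles of $\mu$.
A related argument on a compact curve was used by Enciso and Peralta-Salas for
equilibria of point charges \cite{EP26}.

In \cite{LL26a} the plan is carried out by listing the possible degenerations
of five bodies. We replace that list by three arguments that work for all $n$.
First, a cancellation identity shows that $\mu$ vanishes at every pole of
$\delta$. It also shows that at a pole of $\mu$ the coordinates $\delta_i$ are
real, with a weighted distribution invariant under inversion. Second, this
symmetry turns the potential at such a pole into a convolution energy on the
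multiplicative group, which we estimate by Fourier analysis. The estimate
forces $\mu\equiv0$, which is the cospherical case. Third, a closed real curve
of cospherical solutions is excluded by counting the zeros of an auxiliary
function, using total positivity \cite{Kar68}.

Subsection~\ref{sec:setup} sets up the curve. The three arguments occupy
Subsections~\ref{sec:multiplier}--\ref{sec:sphere}, and
Subsection~\ref{sec:completion} concludes the proof of the main theorem.
Section~\ref{sec:general} proves Theorems~\ref{thm:general} and~\ref{thm:log}.

\section{Proof of the main theorem}

\subsection{Algebraic reduction and a circle of real solutions}
\label{sec:setup}

We recall Dziobek's equations; compare \cite{AFS08,LL26a,Moe15}. The affine
dependences of a Dziobek configuration form a line $\R\Delta$, where
$\sum_i\Delta_i=0$ and $\sum_i\Delta_ix_i=0$. Dilate so that $\lambda=m_0$.
Consider the symmetric matrix with off-diagonal entries
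$m_im_j(r_{ij}^{-p}-1)$ and zero row sums. By \eqref{eq:cc} its rows are
affine dependences, so it equals $\kappa\Delta\Delta^T$ for some real
$\kappa$. Since $\sum_{i<j}\Delta_i\Delta_jr_{ij}^2=0$ and the distances are
not all equal to one,
\[
 \frac\kappa2\sum_i\Delta_i^2
 =\kappa\sum_{i<j}\Delta_i\Delta_j(r_{ij}^2-1)
 =\sum_{i<j}m_im_j(r_{ij}^{-p}-1)(r_{ij}^2-1)<0.
\]
Put $\delta_i=\sqrt{-\kappa}\,\Delta_i/m_i$. Then
$r_{ij}^{-p}=1-\delta_i\delta_j$, and
\begin{equation}\label{eq:system}
 \sum_im_i\delta_i=0,\qquad
 \sum_{j\ne i}m_j\delta_j(1-\delta_i\delta_j)^{-2/p}=\mu\quad(1\le i\le n),
\end{equation}
where $\mu=\sum_jm_j\delta_j|x_j|^2$. Thus $\mu=0$ exactly when $|x_j|^2$ is an
affine function of $x_j$, that is, when the configuration is cospherical.

Let $\cS=\cS(m)$ be the semialgebraic set of nonzero $\delta\in\R^n$ that
satisfy $\delta_i\delta_j<1$ for $i\ne j$ and solve \eqref{eq:system} for some
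$\mu$. Write $\cS=\cS_0\cup\cS_*$, where $\mu=0$ on $\cS_0$ and $\mu\ne0$ on
$\cS_*$. Since $\delta$ determines the distances, it suffices to prove
finiteness of these sets.

Until Subsection~\ref{sec:log} we take $p=3$. Put
\[
 u_{ij}=(1-\delta_i\delta_j)^{1/3},\qquad
 \Phi=\sum_{i<j}m_im_ju_{ij},\qquad W=\sum_{i<j}m_im_j .
\]
On $\cS$ we have $\partial\Phi/\partial\delta_i=-\mu m_i/3$. Multiplying row
$i$ of \eqref{eq:system} by $m_i\delta_i$ gives
\begin{equation}\label{eq:rows}
 \sum_{j\ne i}\xi_{ij}=\mu m_i\delta_i,\qquad
 \xi_{ij}=\xi_{ji}=m_im_j(u_{ij}^{-2}-u_{ij}).
\end{equation}
Hence, by the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:Q}
 Q_i:=\sum_{j\ne i}m_j(u_{ij}-1)+\frac{\mu\delta_i}3
 =\frac13\sum_{j\ne i}m_j(2u_{ij}+u_{ij}^{-2}-3)\ge0 .
\end{equation}
The $Q_i$ are not all zero, because $\delta$ has at least two nonzero entries.
Summing over $i$ gives, on $\cS$,
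\begin{equation}\label{eq:energy}
 \Phi=\sum_{i<j}m_im_ju_{ij}^{-2}=W+\frac12\sum_im_iQ_i>W.
\end{equation}

\begin{lemma}[A compact curve and a real circle]\label{lem:curve}
Suppose that $\cS_0$, respectively $\cS_*$, is infinite. Then there is a
compact connected Riemann surface $X$ with meromorphic functions
$\delta_i,u_{ij},\mu$ such that $\delta$ is nonconstant, $\mu\equiv0$,
respectively $\mu\not\equiv0$, and the following hold.
\begin{enumerate}
\item[(i)] We have $u_{ij}^3=1-\delta_i\delta_j\not\equiv0$. Equations
\eqref{eq:system} and \eqref{eq:rows} hold, with $u_{ij}^{-2}$ as the
fractional power, and $\Phi$ is a constant $U_0>W$.
\item[(ii)] There is a real-analytic circle $\Gamma\subset X$ on which
$u_{ij}>0$ and $\delta\in\cS$. The restriction of $\delta$ to $\Gamma$ is
injective outside a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
An infinite semialgebraic set contains a nonconstant Nash arc
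\cite[Prop.~9.1.8]{BCR98}. Along it,
$d\Phi=-\frac\mu3\sum_im_i\,d\delta_i=0$. The coordinates $(\delta,u,\mu)$ of
the arc are analytic and algebraic functions of its parameter, so its complex
Zariski closure is an irreducible curve defined over $\R$. Let $X$ be the
normalization of the projective closure of this curve. Rational identities on
the arc persist on $X$, which proves (i).

Complex conjugation induces an antiholomorphic involution of $X$. Its fixed
set is a finite union of disjoint analytic circles. One of them, $\Gamma$,
contains the lift of a subarc. Let $\Gamma'\subset\Gamma$ be the nonempty open
set where all $\delta_i$ are finite and all $u_{ij}$ are positive. There
$\delta\ne0$, because $U_0\ne W$, so $\delta\in\cS$. By \eqref{eq:energy}, the
$u_{ij}$ are bounded above and away from zero on $\Gamma'$. Hence the products
$\delta_i\delta_j$ with $i\ne j$ are bounded, and so is
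$m_i\delta_i^2=-\sum_{j\ne i}m_j\delta_i\delta_j$. Thus $\Gamma'$ is closed
and equals $\Gamma$. Finally, $\delta$ determines $u$ and $\mu$ on $\Gamma$,
and the normalization map is injective outside a finite set.
\end{proof}

\subsection{Zeros and poles of the multiplier}
\label{sec:multiplier}

In this subsection the positive masses are arbitrary. As in \cite{LL26a}, a
\emph{Gale pole} is a point of $X$ where some $\delta_i$ has a pole. Call a
pair of distinct labels $i,j$ \emph{matched} at $P\in X$ if
$(\delta_i\delta_j)(P)=1$, that is, if $u_{ij}(P)=0$.

Fix $P$ and a label $k$ with $\delta_k\not\equiv0$, and put
\begin{equation}\label{eq:AB}
 A=\{i:(\delta_i/\delta_k)(P)=1\},\qquad B=\{j:(\delta_j\delta_k)(P)=1\}.
\end{equation}
Suppose that $\delta_k(P)\ne\pm1$; the values $0$ and $\infty$ are allowed.
Then $A$ and $B$ are disjoint. The matched pairs that meet $A\cup B$ are exactly
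those with one label in each set. Add the rows \eqref{eq:rows} indexed by $A$
and subtract those indexed by $B$. Every matched pair cancels, leaving
\begin{equation}\label{eq:cancel}
 \mu\Bigl(\sum_{i\in A}m_i\delta_i-\sum_{j\in B}m_j\delta_j\Bigr)
 =\sum_{i\in A}\ \sum_{l\notin B\cup\{i\}}\xi_{il}
 -\sum_{j\in B}\ \sum_{l\notin A\cup\{j\}}\xi_{jl}.
\end{equation}

\begin{lemma}[The multiplier vanishes at Gale poles]\label{lem:gale}
If the largest pole order of the $\delta_i$ at $P$ is $\alpha>0$, then
$\ord_P\mu\ge\alpha/3$.
\end{lemma}

\begin{proof}
Choose $k$ with $\ord_P\delta_k=-\alpha$. The bracket in \eqref{eq:cancel} is
asymptotic to $M_A\delta_k$, so it has order $-\alpha$. On the right side no
radical vanishes at $P$, and each has order at least $-2\alpha/3$. Thus the
right side has order at least $-2\alpha/3$.
\end{proof}

Call $a\in(\R\setminus\{0\})^n$ \emph{balanced} if neither $1$ nor $-1$ occurs
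exactly once among its entries, and
\begin{equation}\label{eq:balanced}
 \sum_im_ia_i=0,\qquad
 \sum_{i:\,a_i=t}m_ia_i=\sum_{j:\,a_j=1/t}m_ja_j\quad\text{for all }t\ne0.
\end{equation}
A \emph{block} of $a$ is a nonempty set $C=\{i:a_i\in\{t,1/t\}\}$, and its
\emph{weight} is $w_C=\sum_{i\in C}m_i|a_i|$. Every block has at least two
labels. If $t=\pm1$, then $w_C=M_C$. Otherwise $C$ is the union of the level
sets $A=\{a_i=t\}$ and $B=\{a_j=1/t\}$, and
\begin{equation}\label{eq:block}
 t^2=M_B/M_A,\qquad w_C=2\sqrt{M_AM_B}.
\end{equation}
Below, $\sqrt[3]{\ \cdot\ }$ denotes the real cube root.

\begin{lemma}[A pole of the multiplier gives a balanced vector]
\label{lem:balanced}
If $\cS_*$ is infinite, then there are a point $\delta\in\cS$, a balanced
vector $a$ and cube roots of unity $\varepsilon_{ij}$ such that
\begin{equation}\label{eq:value}
 \Phi(\delta)=\sum_{i<j}m_im_j\,\varepsilon_{ij}\sqrt[3]{1-a_ia_j}.
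\end{equation}
\end{lemma}

\begin{proof}
Take $X$ as in Lemma~\ref{lem:curve}, with $\mu\not\equiv0$. A Gale pole exists
because $\delta$ is nonconstant. By Lemma~\ref{lem:gale}, $\mu$ has a zero.
It therefore has a pole $P$, and $P$ is not a Gale pole. Put $a=\delta(P)$.

Each row of \eqref{eq:system} has a pole at $P$, so each label $k$ belongs to a
matched pair. Hence $a_k\ne0$, and the values $\pm1$ cannot occur just once.
If $a_k\ne\pm1$, the right side of \eqref{eq:cancel} is holomorphic at $P$,
so the bracket vanishes there. This says $M_Aa_k=M_B/a_k$. In particular
$a_k^2>0$, so $a$ is real and balanced. Comparing the values of the constant
$\Phi$ on $\Gamma$ and at $P$ gives \eqref{eq:value}.
\end{proof}

\subsection{The potential at a balanced vector}
\label{sec:fourier}

For real $z$, the largest real part of a cube root of $1-z$ is
\[
 g(z)=\begin{cases}(1-z)^{1/3},&z\le1,\\ \frac12(z-1)^{1/3},&z\ge1.\end{cases}
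\]
By \eqref{eq:energy}, the vector in Lemma~\ref{lem:balanced} satisfies
\begin{equation}\label{eq:positive}
 \sum_{i<j}m_im_j\bigl(g(a_ia_j)-1\bigr)>0.
\end{equation}
We will show that this is impossible for comparable masses. Write
\begin{equation}\label{eq:beta}
 (1-z)^{1/3}=1-\sum_{l\ge1}\beta_lz^l,\qquad
 \beta_1=\frac13,\quad \beta_{l+1}=\frac{l-1/3}{l+1}\,\beta_l,\quad
 \sum_{l\ge1}\beta_l=1.
\end{equation}
Put $\varphi(z)=(g(z)-1)/|z|$, and define two even functions on $\R$ by
\[
 \chi(y)=\frac{\varphi(-e^y)+\varphi(-e^{-y})}2-\frac16,\qquad
 \mathcal K(y)=-\frac{\varphi(e^y)+\varphi(e^{-y})}2-\frac16-\chi(y).
\]
Our Fourier transform is $\hat f(t)=\int_\R f(y)e^{-\ii ty}\,dy$.

\begin{lemma}[Two positive Fourier transforms]\label{lem:fourier}
The functions $\chi$ and $\mathcal K$ are continuous and decay exponentially.
For all real $t$,
\[
 \hat\chi(t)\ge0,\qquad
 \hat{\mathcal K}(t)\ge\frac43\,\frac{t^2}{(1+t^2)^2}.
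\]
\end{lemma}

\begin{proof}
The function $\varphi(-e^\zeta)=e^{-\zeta}((1+e^\zeta)^{1/3}-1)$ extends
holomorphically to the strip $|\operatorname{Im}\zeta|<\pi$ and continuously to
its closure. At $\zeta=y\pm\ii\pi$ its real part is $-\varphi(e^y)$. Thus $\chi$
extends to the closed strip, where it is
$O(e^{-2|\operatorname{Re}\zeta|/3})$, and
\begin{align*}
 \chi(y+\ii\pi)+\chi(y-\ii\pi)&=2\mathcal K(y)+2\chi(y),\\
 \chi(y+\ii\pi)-\chi(y-\ii\pi)&=-\tfrac{\sqrt3}2\,\ii\operatorname{sgn}(y)J(|y|),
 \qquad J(y)=e^{-2y/3}(1-e^{-y})^{1/3}.
\end{align*}
By a shift of contour, $\chi(\cdot\pm\ii\pi)$ has transform
$e^{\mp\pi t}\hat\chi(t)$. For $t>0$ we obtain
\[
 \hat\chi(t)=\frac{\sqrt3\,s(t)}{2\sinh\pi t},\qquad
 \hat{\mathcal K}(t)=\frac{\sqrt3}2\tanh\Bigl(\frac{\pi t}2\Bigr)s(t),\qquad
 s(t)=\int_0^\infty J(y)\sin(ty)\,dy .
\]
By \eqref{eq:beta}, $J(y)=\sum_l\beta_l(e^{-2y/3}-e^{-(l+2/3)y})$. With
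$\tau=\sqrt{t^2+4/9}$ and $\gamma_l=l(l+4/3)$, termwise integration gives
\[
 s(t)=\frac t{\tau^2}\,\Sigma(\tau),\qquad
 \Sigma(\tau)=\sum_{l\ge1}\frac{\beta_l}{1+\tau^2/\gamma_l}>0.
\]
This proves $\hat\chi\ge0$. Since $\tanh x\ge x/\sqrt{1+x^2}$ for $x\ge0$ and
$\pi>3$, we have $\tanh(\pi t/2)\ge t/\tau$. As $8/(3\sqrt3)<1.54$, it remains
to prove
\begin{equation}\label{eq:sigma}
 \Sigma(\tau)\ge\rho(\tau):=\frac{1.54\,\tau^3}{(\tau^2+5/9)^2}.
\end{equation}

The tail $T_L=\sum_{l\ge L}\beta_l$ equals $3L\beta_L$, so
$\beta_l\le T_L/(3l)$ for $l\ge L$. For $L\ge2$ it follows that
$\sum_{l\ge L}\beta_l/\gamma_l\le T_L/(6L(L-1))$. Jensen's inequality gives
\begin{equation}\label{eq:tail}
 \sum_{l\ge L}\frac{\beta_l}{1+\tau^2/\gamma_l}
 \ge\frac{T_L}{1+\tau^2/(6L(L-1))}.
\end{equation}
If $\tau\ge4$, take $L=\lfloor\tau\rfloor+1\ge5$. The product of $\tau$ and the
right side of \eqref{eq:tail} increases on $[L-1,L]$, and $(L-1)T_L$ increases
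with $L$. Since $T_5=110/243$,
\[
 \tau\Sigma(\tau)\ge\tfrac67(L-1)T_L\ge\tfrac{24}7T_5>1.55>\tau\rho(\tau).
\]
If $\tau\le4$, take $L=3$ and keep the first two terms of $\Sigma$. This gives
\[
 \Sigma(\tau)\ge\Sigma_0(\tau)
 :=\frac7{9\tau^2+21}+\frac{20}{27\tau^2+180}+\frac{20}{\tau^2+36}.
\]
The function $\Sigma_0$ decreases. The function $\rho$ is largest at
$\tau^2=5/3$ and decreases afterwards. Evaluating at this point and at the
endpoints below gives
\[
 \begin{array}{c|cccc}
 \tau\in&(0,2]&[2,2.5]&[2.5,3]&[3,4]\\ \hline
 \Sigma_0(\tau)>&0.692&0.621&0.560&0.459\\
 \rho(\tau)<&0.672&0.594&0.520&0.456
 \end{array}
\]
This proves \eqref{eq:sigma}.
\end{proof}

A bounded, continuous, integrable function with nonnegative transform has an
integrable transform. Thus Fourier inversion holds pointwise for $\chi$ and
$\mathcal K$.

Let $a$ be balanced and put $I_\pm=\{i:\pm a_i>0\}$. Let $\nu_\pm$ be the measure
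on $\R$ that places the weight $m_i|a_i|$ at $\log|a_i|$ for each $i\in I_\pm$.
By \eqref{eq:balanced}, both measures are \emph{even}, and they have the same
total weight. Therefore, for any signs $\sigma,\sigma'$,
\begin{equation}\label{eq:convolution}
 \sum_{i\in I_\sigma,\,j\in I_{\sigma'}}m_im_j\bigl(g(\pm|a_ia_j|)-1\bigr)
 =\iint\frac{\varphi(\pm e^{y-y'})+\varphi(\pm e^{y'-y})}2
 \,d\nu_\sigma(y)\,d\nu_{\sigma'}(y').
\end{equation}
Here and below, a sum over $i,j$ runs over ordered pairs and includes $i=j$
unless otherwise indicated. The function $\frac16+\chi$ is positive definite.
Testing it on $\nu_+-\nu_-$ gives
\begin{equation}\label{eq:separate}
 2\sum_{i\in I_+,\,j\in I_-}m_im_j\bigl(g(a_ia_j)-1\bigr)
 \le\sum_{I=I_\pm}\ \sum_{i,j\in I}m_im_j\bigl(g(-a_ia_j)-1\bigr).
\end{equation}
For $I=I_\pm$, define
\begin{equation}\label{eq:D}
 D(I)=\sum_{\substack{i,j\in I\\ i\ne j}}m_im_j\bigl(g(a_ia_j)-1\bigr)
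 +\sum_{i,j\in I}m_im_j\bigl(g(-a_ia_j)-1\bigr).
\end{equation}
By \eqref{eq:separate}, inequality \eqref{eq:positive} implies
\begin{equation}\label{eq:Dpositive}
 D(I_+)+D(I_-)>0.
\end{equation}

Fix $I=I_\pm$ with its measure $\nu$, and put
\[
 M=M_I,\qquad b=e^{2Y}=\max_{i\in I}a_i^2\ge1,\qquad
 f=\tfrac12e^{-|\cdot|}*\nu,\qquad \eta=1-g.
\]
Restoring the diagonal in \eqref{eq:D} and using \eqref{eq:convolution}, we get
\[
 D(I)=G-\iint\mathcal K(y-y')\,d\nu(y)\,d\nu(y'),\qquad
 G=\sum_{i\in I}m_i^2\,\eta(a_i^2).
\]
Now $\hat f=\hat\nu/(1+t^2)$. Also $\int e^{\pm y}d\nu=M$, so
$f(y)=\frac12Me^{-|y|}$ for $|y|\ge Y$. Lemma~\ref{lem:fourier} and
Plancherel's theorem yield
\begin{equation}\label{eq:coercive}
 D(I)\le G-\frac43\|f'\|_2^2,\qquad
 \|f'\|_2^2\ge\int_{|y|\ge Y}f'^2=f(Y)^2=\frac{M^2}{4b}.
\end{equation}

\begin{lemma}[Comparable masses]\label{lem:comparable}
If all masses lie in $[1,4/3]$, then $D(I_\pm)\le0$ for every balanced vector.
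\end{lemma}

\begin{proof}
Suppose first that $I$ is a single block, of weight $w$, and that $b<2$.
Since $g(-z)-1\le z/3$ for $z>0$, the second sum in \eqref{eq:D} is at most
$w^2/3$. All terms of the first sum are nonpositive. If $b>1$, those with
$a_ia_j=1$ add up to $-w^2/2$, by \eqref{eq:block}. If $b=1$, they add up to
$\sum m_i^2-w^2\le\frac43w-w^2\le-w^2/3$, because $w\ge2$. Thus $D(I)\le0$.

In all remaining cases $b>1$. We claim that
\begin{equation}\label{eq:eta}
 \max\{\eta(b),\,b\,\eta(1/b)\}\le1/\min\{b,2\}.
\end{equation}
With $\theta=(1-1/b)^{1/3}$ we have $b\,\eta(1/b)=1/(1+\theta+\theta^2)$.
Both expressions on the left therefore decrease with $b$, so we may assume
$b\le2$. The bound for $\eta(b)$ amounts to $8(b-1)^2\le b^3$, which is the
product of $2(b-1)\le b$ and $4(b-1)\le b^2$. The other bound follows from
$b=1/(1-\theta^3)\le1+2\theta^3\le1+\theta+\theta^2$.

Let $A=\{i\in I:a_i^2=b\}$ and $B=\{i\in I:a_i^2=1/b\}$, and let $M'$ be the
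mass of the other labels of $I$. Then $M_A\ge1$, $M_B=bM_A$ and
$M=M'+(1+b)M_A$. By \eqref{eq:eta} and $\eta\le1$,
\[
 G\le\frac43\Bigl(M'+\frac{2M_A}{\min\{b,2\}}\Bigr).
\]
In view of \eqref{eq:coercive}, it is enough to show that
\[
 M^2-4bM'-\frac{8bM_A}{\min\{b,2\}}\ge0 .
\]
If $b\ge2$, this follows from $M^2\ge4\,bM_A(M'+M_A)$. If $b<2$, then $I$
contains a second block, so $M'\ge2$. The left side increases in both
$M'\ge2$ and $M_A\ge1$. At $M'=2$, $M_A=1$ it equals $(b-1)^2$.
\end{proof}

\subsection{Cospherical solutions}
\label{sec:sphere}

In this subsection $x$ and $y$ are real variables. For $z<1$ put
\[
 \psi(z)=\frac{(1-z)^{-2/3}-1}z=\frac23\int_0^1(1-tz)^{-5/3}\,dt .
\]
This function is positive and increasing. Its Taylor coefficients satisfy
$\psi_0=2/3$ and $\psi_{l+1}/\psi_l=(l+5/3)/(l+2)$. Let $\delta\in\cS_0$ and
$\delta_i\ne0$. Subtract the linear equation from row $i$ of \eqref{eq:system}
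and divide by $\delta_i$. The result is
\begin{equation}\label{eq:mass}
 m_i=\sum_{j\ne i}m_j\delta_j^2\,\psi(\delta_i\delta_j).
\end{equation}
Each sign occurs at least twice among the entries of $\delta$. Indeed, both
signs occur, and the row of an entry that is alone in its sign could not vanish.

\begin{lemma}[A bound for the Gale coordinates]\label{lem:amplitude}
If all masses lie in $[1,4/3]$ and $\delta\in\cS_0$, then $\delta_i^2<9/10$ for
all $i$.
\end{lemma}

\begin{proof}
After relabeling and changing the sign of $\delta$, assume that
$\delta_1=\max_i|\delta_i|$ and $\delta_2=\max_{j\ge2}\delta_j$. Then
$z=\delta_1\delta_2\in(0,1)$. Put $K=\psi(z)>2/3$. For $j\ge3$,
\[
 \psi(\delta_2\delta_j)\ge\frac2{3K}\,\psi(\delta_1\delta_j).
\]
For $\delta_j\le0$ this follows from monotonicity. For $\delta_j>0$ it follows
from $\psi(\delta_2\delta_j)\ge2/3$ and $\psi(\delta_1\delta_j)\le K$.
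Equations \eqref{eq:mass} for $i=1,2$ now give
\[
 m_2\ge m_1\delta_1^2K+\frac2{3K}\bigl(m_1-m_2\delta_2^2K\bigr).
\]
Suppose that $\delta_1^2\ge9/10$. Then $\delta_2^2\le\frac{10}9z^2$. Using
$\frac2{3K}+\frac38K\ge1$, we obtain
\[
 \frac43+z^2\ge\frac{m_2}{m_1}\Bigl(1+\frac23\delta_2^2\Bigr)
 \ge\frac9{10}K+\frac2{3K}\ge1+\frac{21}{40}K .
\]
Since $\psi_{l+1}/\psi_l\ge5/6$, we have $K\ge\frac23(1-\frac56z)^{-1}$. Hence
$(\frac13+z^2)(1-\frac56z)\ge\frac7{20}$, which is the same as
\[
 z\Bigl(\frac1{45}-\frac56\Bigl(z-\frac35\Bigr)^2\Bigr)\ge\frac1{60}.
\]
This is false for $z<3/4$, because $z/45<1/60$. It is false for $3/4\le z<1$,
because the bracket is then at most $1/288$.
\end{proof}

For nonzero $\delta\in\R^n$ with all $\delta_j^2<9/10$, define
\[
 h_\delta(x)=(1-x^2)^{2/3}\sum_jm_j\delta_j^2\,\psi(x\delta_j),\qquad -1<x<1.
\]
Since $1+x^2\psi(x^2)=(1-x^2)^{-2/3}$, equation \eqref{eq:mass} says that
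\begin{equation}\label{eq:level}
 h_\delta(\delta_i)=m_i .
\end{equation}

\begin{lemma}[A single critical point]\label{lem:unimodal}
The function $h_\delta$ has exactly one critical point $x_*\in(-1,1)$. It is the
global maximum, and $h_\delta''(x_*)<0$.
\end{lemma}

\begin{proof}
Fix $y$ with $y^2<9/10$, write $z=xy$, and put
\[
 N_y(x)=(1-x^2)^{1/3}\frac d{dx}\bigl[(1-x^2)^{2/3}\psi(xy)\bigr]
 =(1-x^2)y\psi'(z)-\tfrac43x\psi(z).
\]
We use the identity
\[
 (1-z^2)\psi''-\tfrac{10}3z\psi'-\tfrac43\psi
 =\frac8{27}\int_0^1t^2(1-tz)^{-5/3}\,dt ,
\]
in which the coefficient of $z^l$ on each side is
$\frac49\frac{l+1}{l+3}\psi_l$. The derivative $N_y'$ equals its left side minus
$(1-y^2)\psi''$. Since $\psi''=\frac{80}{27}\int_0^1t^2(1-tz)^{-11/3}dt$ and
$1-y^2>1/10$,
\begin{align*}
 -N_y'(x)&>\frac8{27}\int_0^1t^2(1-tz)^{-11/3}\bigl[1-(1-tz)^2\bigr]dt\\
 &\ge\frac8{27}\int_0^12t^3\,z(1-tz)^{-8/3}\,dt
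 \ge\frac8{27}\int_0^1t\,z(1-tz)^{-8/3}\,dt=\frac4{15}z\psi'(z).
\end{align*}
The second inequality uses $1-(1-tz)^2\ge2tz(1-tz)$. The third holds because
$z(1-tz)^{-8/3}$ is nondecreasing in $t$, while $2t^3-t$ has integral zero and
changes sign once, from negative to positive. Moreover $(z\psi)'>0$, so
\[
 xN_y=z\psi'-x^2\bigl(z\psi'+\tfrac43\psi\bigr)\le z\psi'.
\]
Thus $N_y'+\frac4{15}xN_y<0$. Summing over $y=\delta_j$ with weights
$m_j\delta_j^2$ shows that $e^{2x^2/15}(1-x^2)^{1/3}h_\delta'(x)$ has a negative
derivative everywhere. As $h_\delta$ is positive and tends to zero at $\pm1$,
the lemma follows.
\end{proof}

Variations of $h_\delta$ with respect to $\delta$ involve the kernel
\[
 \mathcal T(x,y)=\partial_y\bigl[y(1-xy)^{-2/3}\bigr]
 =-3\,\partial_x\partial_y(1-xy)^{1/3},\qquad -1<x,y<1.
\]
We need the following criterion for extended total positivity
\cite[Chap.~2, Thm.~2.6]{Kar68}. Suppose that a smooth kernel $\mathcal T$ on a
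product of open intervals satisfies
$\det(\partial_x^i\partial_y^j\mathcal T)_{0\le i,j<N}>0$ at every point and for
every $N$. Then $\det(\mathcal T(x_i,y_j))>0$ whenever $x_1\le\dots\le x_N$ and
$y_1<\dots<y_N$. Here the rows belonging to a repeated value of $x$ are replaced
by successive $x$-derivatives.

\begin{lemma}[A rule of signs]\label{lem:signs}
Let $-1<y_1<\dots<y_r<1$, and let $c_1,\dots,c_r$ be nonzero real numbers with
$S$ changes of sign. Then $\sum_jc_j\mathcal T(x,y_j)$ has at most $S$ zeros in
$(-1,1)$, counted with multiplicity.
\end{lemma}

\begin{proof}
We check the criterion at a point $(x_0,y_0)$. Put $z=x_0y_0$, and let
$\mathsf B$ be the matrix of the derivatives
$\partial_x^i\partial_y^j(1-xy)^{1/3}$ there, for $0\le i,j\le N$. Set
\[
 \tilde x=\frac{x-x_0}{1-xy_0},\qquad \tilde y=\frac{y-y_0}{1-x_0y},\qquad
 F_l(x)=(1-xy_0)^{1/3}\tilde x^l,\qquad G_l(y)=(1-x_0y)^{1/3}\tilde y^l .
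\]
Let $d_0=1$ and $d_l=-\beta_l$ for $l\ge1$. From
$(1-z)(1-xy)=(1-xy_0)(1-x_0y)(1-\tilde x\tilde y)$ we get, near $(x_0,y_0)$,
\[
 (1-xy)^{1/3}=(1-z)^{-1/3}\sum_{l\ge0}d_lF_l(x)G_l(y).
\]
Hence
$\mathsf B=(1-z)^{-1/3}\,\mathsf F\operatorname{diag}(d_0,\dots,d_N)\,\mathsf G^T$,
where $\mathsf F=(F_l^{(i)}(x_0))_{i,l}$ and $\mathsf G=(G_l^{(j)}(y_0))_{j,l}$
are triangular with positive diagonals. So $(-1)^N\det\mathsf B>0$.

Next, $(1-xy_0)(1+y_0\tilde x)=1-z$ gives
\[
 1=(1-z)^{-1/3}\sum_{l\ge0}d_l(-y_0)^lF_l(x).
\]
Thus column $0$ of $\mathsf F^{-1}$ has entries $(1-z)^{-1/3}d_l(-y_0)^l$.
The same holds for $\mathsf G^{-1}$ with $x_0$ in place of $y_0$. By
\eqref{eq:beta} and $|z|<1$,
\[
 (\mathsf B^{-1})_{00}=(1-z)^{-1/3}\Bigl(1-\sum_{l=1}^N\beta_lz^l\Bigr)>0 .
\]
By Cramer's rule, the determinant in the criterion is
$(-3)^N(\mathsf B^{-1})_{00}\det\mathsf B$, which is positive.

Now group the terms of the given sum into $S+1$ runs of equal sign. The sum
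becomes $\pm(f_0-f_1+\dots\pm f_S)$, where each $f_k$ is a positive combination
of the functions $\mathcal T(\cdot,y_j)$ in one run. By multilinearity, the
determinant of $f_0,\dots,f_S$ at any $S+1$ ordered points, with repetitions
treated as above, is positive. The sum therefore cannot have $S+1$ zeros.
\end{proof}

\begin{lemma}[Finiteness of the cospherical solutions]\label{lem:sphere}
If all masses lie in $[1,4/3]$, then $\cS_0$ is finite.
\end{lemma}

\begin{proof}
Otherwise take the circle $\Gamma$ of Lemma~\ref{lem:curve}, with $\mu\equiv0$.
Discard the labels with $\delta_i\equiv0$, which contribute nothing to the other
rows. By Lemma~\ref{lem:amplitude} and continuity, \eqref{eq:level} holds on all
of $\Gamma$ for every remaining label. By Lemma~\ref{lem:unimodal}, the maximum
$H(\delta)=h_\delta(x_*)$ is an analytic function of $\delta$. On $\Gamma$ we
have $H\ge m_i$ for all $i$.

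For a vector $v$, let $\dot h(x)$ be the derivative of $h_\delta(x)$ with respect
to $\delta$ in the direction $v$. Primes denote $x$-derivatives. Note that
$dH(v)=\dot h(x_*)$. We claim that at some point of $\Gamma$ there is $v\ne0$
with
\begin{gather}
 \sum_im_iv_i=0,\qquad \dot h(x_*)=0,\qquad
 h_\delta'(\delta_i)v_i+\dot h(\delta_i)=0\quad\text{for all }i,
 \label{eq:tangent}\\
 h_\delta''(x_*)v_i+\dot h'(x_*)=0\quad\text{whenever }\delta_i=x_* .
 \label{eq:crest}
\end{gather}

Suppose that $H$ is constant on $\Gamma$, and let $v$ be any nonzero velocity of
$\delta$ along $\Gamma$. Then \eqref{eq:tangent} follows by differentiation.
If $\delta_i=x_*$ at the chosen point, then $m_i=H$, so $\delta_i=x_*$ on all of
$\Gamma$. Differentiating $h_\delta'(\delta_i)=0$ gives \eqref{eq:crest}.

Suppose instead that $H$ is not constant on $\Gamma$, and let $P$ be a point
where it is largest. There $H>m_i$ for all $i$, so \eqref{eq:crest} is vacuous.
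By analyticity, $P$ is a strict local maximum. Hence there are points
$P_k,P_k'\to P$, on opposite sides of $P$, at which $H$ takes equal values.
For large $k$ we have $\delta(P_k)\ne\delta(P_k')$, by
Lemma~\ref{lem:curve}(ii). Let $v$ be a limit point of the unit vectors in the
directions $\delta(P_k)-\delta(P_k')$. Each of the smooth functions
$\sum_im_i\delta_i$, $H(\delta)$ and $h_\delta(\delta_i)$ takes equal values at
$P_k$ and $P_k'$. Their differentials therefore annihilate $v$, which is
\eqref{eq:tangent}. This proves the claim.

The only zero of $h_\delta'$ is the simple zero $x_*$, and $\dot h$ vanishes
there. So $V=-\dot h/h_\delta'$ is analytic on $(-1,1)$. By \eqref{eq:tangent}
and \eqref{eq:crest}, $v_i=V(\delta_i)$ for every $i$. Since
$\partial_y[xy^2\psi(xy)]=\mathcal T(x,y)-1$ and $\sum_jm_jv_j=0$,
\begin{equation}\label{eq:count}
 \sum_jm_jV(\delta_j)\,\mathcal T(x,\delta_j)
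 =\frac{x\,\dot h(x)}{(1-x^2)^{2/3}}
 =-\frac{x\,h_\delta'(x)\,V(x)}{(1-x^2)^{2/3}} .
\end{equation}
On the left, merge the terms with equal $\delta_j$ and omit those with
$V(\delta_j)=0$. At least one term remains, because $v\ne0$. Let $S$ be the
number of sign changes of the coefficients, ordered by $\delta_j$.
By Lemma~\ref{lem:signs}, the left side has at most $S$ zeros. But $V$ has at
least $S$ zeros, and the factors $x$ and $h_\delta'$ each have one. The right
side of \eqref{eq:count} thus has at least $S+2$ zeros, counted with
multiplicity. This is a contradiction.
\end{proof}

\subsection{Completion of the proof}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplying all masses by a common factor does not change $\cS$, so we may
assume that they lie in $[1,4/3]$. If $\cS_*$ were infinite,
Lemma~\ref{lem:balanced} would give a balanced vector satisfying
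\eqref{eq:Dpositive}, contrary to Lemma~\ref{lem:comparable}. The set $\cS_0$ is
finite by Lemma~\ref{lem:sphere}. Hence $\cS$ is finite, and each of its points
corresponds to at most one similarity class.
\end{proof}

\section{Arbitrary positive masses}
\label{sec:general}

\subsection{Configurations that are not cospherical}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b) and (c)]
Suppose that $\cS_*$ is infinite, and take $a$ from Lemma~\ref{lem:balanced}.
By \eqref{eq:block}, the equation $\sum_im_ia_i=0$ is a relation
\eqref{eq:relation}. This proves (b).

For (c), let the masses lie in $[1,R]$. Every block satisfies
$\sqrt{M_C}\le w_C\le M_C$. The common total weight of $\nu_+$ and $\nu_-$
therefore lies between $\sqrt{M_I}$ and $M_I$, for both $I=I_+$ and $I=I_-$.
One of these two masses is at least $n/2$, so both are at least $\sqrt{n/2}$.

Fix $I$ and use the notation of \eqref{eq:coercive}. Since
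$\eta(z)\le\min\{1,z\}$ for $z>0$,
\[
 G\le R\int e^{-|y|}d\nu=2Rf(0)
 \le2R\bigl(f(Y)+\sqrt Y\,\|f'\|_2\bigr)\le2R(1+\sqrt Y)\|f'\|_2 .
\]
By \eqref{eq:block} we have $b\le M$. Hence $Y\le\log M$ and
$\|f'\|_2\ge\frac12\sqrt M$. It follows that $D(I)\le0$ as soon as
$\sqrt M\ge3R(1+\sqrt{\log M})$. For $n$ large in terms of $R$, this holds for
both signs and contradicts \eqref{eq:Dpositive}.
\end{proof}

\subsection{The codimension of the exceptional masses}

We use two standard consequences of semialgebraic triviality and
stratification \cite[Thm.~9.3.2 and Prop.~9.1.8]{BCR98}. For a semialgebraic map
on a set of dimension $d$, the points with infinite fiber form a semialgebraic
set of dimension at most $d-1$. A semialgebraic surjection onto a Nash manifold
has an analytic section over some nonempty open subset.

\begin{lemma}[The cospherical part]\label{lem:codim0}
The masses for which $\cS_0$ is infinite form a semialgebraic set of dimension
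at most $n-2$.
\end{lemma}

\begin{proof}
It suffices to show that $\{(\delta,m):\delta\in\cS_0(m)\}$ has dimension at most
$n-1$. Fix the set $I$ of labels with $\delta_i\ne0$, and fix their signs. Each
sign occurs at least twice. By \eqref{eq:mass}, $(m_i|\delta_i|)_{i\in I}$ is a
positive eigenvector, with eigenvalue one, of the symmetric matrix with zero
diagonal and positive off-diagonal entries $|(1-\delta_i\delta_j)^{-2/3}-1|$.
So its Perron eigenvalue is one.

Follow a ray of the chosen open orthant of $\R^I$ until some product
$\delta_i\delta_j$, $i\ne j$, reaches one. The off-diagonal entries have positive
derivatives, so the Perron eigenvalue increases from $0$ to $\infty$ with
positive derivative. Each ray thus has exactly one point with eigenvalue one.
That point and its positive unit eigenvector $(e_i)$ depend analytically on the
ray, and they determine $(m_i)_{i\in I}$ up to a common factor.

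The linear equation in \eqref{eq:system} becomes
$\sum_i\operatorname{sgn}(\delta_i)e_i=0$. It does not hold for every ray.
Indeed, let the negative coordinates of the direction tend to zero with the
positive ones fixed. The corresponding rows of the matrix tend to zero, and so
do the corresponding $e_i$. By analyticity, the admissible rays form a set of
dimension at most $|I|-2$. The common factor and the masses outside $I$ add
$1+n-|I|$ dimensions.
\end{proof}

\begin{lemma}[The remaining part]\label{lem:codim1}
The masses for which $\cS_*$ is infinite lie in a semialgebraic set of dimension
at most $n-2$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:balanced} there are finitely many possibilities for the level
sets of $a$, their grouping into blocks, their signs, and the roots
$\varepsilon_{ij}$. Fix one. Then $a$ is a function of $m$, by \eqref{eq:block},
and $m$ lies on a hypersurface \eqref{eq:relation}. This hypersurface has the
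following coordinates: the block weights, subject to one linear relation; one
value $t_C$ for each block with values $t_C,1/t_C\ne\pm1$; and the proportions of
the masses within each level set. The masses are rational functions of these
coordinates.

It suffices to show that \eqref{eq:value} cannot be solvable with
$\delta\in\cS(m)$ for all $m$ in a nonempty open subset of the hypersurface.
Suppose that it is. After shrinking the subset, we may take $\delta=\delta(m)$
analytic.

We first remove the roots of unity. Since $\Phi(\delta)$ is real,
\[
 \sum_{i<j}m_im_j\operatorname{Im}(\varepsilon_{ij})\sqrt[3]{1-a_ia_j}=0
\]
identically. Each product $a_ia_j$ is one of the monomials $\pm1$,
$\pm t_C^{\pm1}$, $t_C^{\pm2}$, $t_C^{\pm1}t_{C'}^{\pm1}$. Let $z\ne z'$ be two
of them, both different from $1$. Then $(1-z)/(1-z')$ is not the cube of a
complex rational function. Indeed, both Laurent polynomials are squarefree, so
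their zero sets would have to agree. This forces $z'=1/z$, and then the quotient
$-z$ is not a cube. By Kummer theory, the functions $\sqrt[3]{1-z}$ with $z\ne1$
are linearly independent over the rational functions. Each such $z$ comes from
a single unordered pair of level sets, and the proportions within these sets
are free. Hence $\varepsilon_{ij}=1$ whenever $a_ia_j\ne1$, and
\begin{equation}\label{eq:realvalue}
 \Phi(\delta(m))-W=\sum_{i<j}m_im_j\bigl(\sqrt[3]{1-a_ia_j}-1\bigr).
\end{equation}

Now differentiate in the following direction. Put $\dot m_i=m_i$ if
$a_i\ne\pm1$, and $\dot m_i=M_C/|C|$ if $i$ lies in a block $C$ with value
$\pm1$. Each level set has the same total for $\dot m$ as for $m$. So this
direction is tangent to the hypersurface and leaves $a$ fixed. On the left of
\eqref{eq:realvalue}, use $\partial\Phi/\partial\delta_i=-\mu m_i/3$ and
$\sum_im_i\dot\delta_i=-\sum_i\dot m_i\delta_i$. The derivative is
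$\sum_i\dot m_iQ_i$, which is positive by \eqref{eq:Q}.

On the right, the derivative is
$\sum_{i\ne j}\dot m_im_j(\sqrt[3]{1-a_ia_j}-1)$. Inequality \eqref{eq:separate}
involves only the totals of the level sets, so it bounds this derivative by
\[
 \sum_{I=I_\pm}\Bigl[\,
 \sum_{\substack{i,j\in I\\ i\ne j}}\dot m_im_j\bigl(\sqrt[3]{1-a_ia_j}-1\bigr)
 +\sum_{i,j\in I}\dot m_im_j\bigl(\sqrt[3]{1+a_ia_j}-1\bigr)\Bigr].
\]
Pairs from different blocks contribute at most zero, because
$\sqrt[3]{1-z}+\sqrt[3]{1+z}\le2$ for all $z>0$. Within a block $C$, the second
sum is at most $w_C^2/3$. All terms of the first sum are negative. Those with
$a_ia_j=1$ add up to $-w_C^2/2$ if $C$ has two values, and to
$-(1-1/|C|)w_C^2\le-w_C^2/2$ if it has one. So the derivative is negative, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Take the Zariski closure of the union of the sets in Lemmas~\ref{lem:codim0}
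and~\ref{lem:codim1}. It has dimension at most $n-2$
\cite[Prop.~2.8.2]{BCR98}.
\end{proof}

\subsection{The logarithmic potential}
\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $p=2$ and suppose that $\cS$ is infinite. As in Lemma~\ref{lem:curve}, a Nash
arc gives a compact connected Riemann surface $X$ on which \eqref{eq:system}
holds, with $\delta$ meromorphic and nonconstant. The row identities
\eqref{eq:rows} and \eqref{eq:cancel} now hold with
\[
 \xi_{ij}=m_im_j\frac{\delta_i\delta_j}{1-\delta_i\delta_j}.
\]
This function is holomorphic at $P$ unless $(\delta_i\delta_j)(P)=1$, that is,
unless the pair is matched. By \eqref{eq:system},
$\sum_{i<j}m_im_j\,d\log(1-\delta_i\delta_j)=0$. Taking residues gives
\begin{equation}\label{eq:residue}
 \sum_{i<j}m_im_j\ord_P(1-\delta_i\delta_j)=0\qquad\text{for every }P\in X.
\end{equation}

If $P$ is not a Gale pole, these orders are nonnegative and hence all zero.
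So $\mu$ is holomorphic at $P$. At a Gale pole, apply \eqref{eq:cancel} with
$\delta_k(P)=\infty$. The bracket has a pole and the right side is holomorphic,
so $\mu(P)=0$. Since a Gale pole exists, $\mu\equiv0$.

Fix a Gale pole $P$. By the linear equation, at least two coordinates have a
pole there, so one order in \eqref{eq:residue} is negative. Another is therefore
positive, and some label $k$ belongs to a matched pair. Define $A,B$ by
\eqref{eq:AB}. If $\delta_k(P)\ne\pm1$, put $\ell_i=\log(\delta_i/\delta_k)$ for
$i\in A$ and $\ell_j=\log(\delta_j\delta_k)$ for $j\in B$. If
$\delta_k(P)=\pm1$, then $A=B$, and we put $\ell_i=\log(\delta_i/\delta_k(P))$
for $i\in A$. Choose the logarithms to vanish at $P$, and put $\ell_i=0$ for all
other labels. Since $\mu\equiv0$, the rows \eqref{eq:rows} give
\[
 \sum_{i<j}\xi_{ij}(\ell_i+\ell_j)=0
\]
near $P$. For a matched pair that meets $A\cup B$ we have
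$\ell_i+\ell_j=\log(\delta_i\delta_j)$, so its term tends to $-m_im_j$ at $P$.
There is at least one such pair, and every other term tends to zero. This
contradicts the positivity of the masses.
\end{proof}

\end{document}
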